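\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{notation}{Notation}
\newtheorem{assumption}{Assumption}
\allowdisplaybreaks

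\title{Stationarity and Power Tails in the Guyon--Lekeufack Volatility Model with General Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the long-time behaviour of the continuous-time Guyon--Lekeufack model. The kernels may be multi-exponential, truncated power laws, or rough with exponential decay, and volatility may change sign.
We show that the model has at most one stationary law. A stationary law with a finite moment of some positive order exists if and only if a Lyapunov exponent of the model without intercept is negative.
In that case the model is exponentially ergodic, and returns, realized volatility and the VIX have regularly varying tails. Their common index is the zero of a moment growth rate.
We compute the Lyapunov exponent of the two-factor model, and we prove that a calibrated four-factor model is stationary.
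\end{abstract}
\maketitle

\section{Introduction}
In the path-dependent volatility (PDV) model of Guyon and Lekeufack \cite{GL}, the volatility of an index is a function of two weighted averages, one of its returns and one of its squared returns. For a Brownian motion $W$, the model reads
\begin{equation}\tag{PDV}\label{PDV}
\begin{gathered}
\frac{dS_t}{S_t}=\sigma_t\,dW_t,\qquad \sigma_t=\beta_0+\beta_1\bar R_{1,t}+\beta_2\sqrt{\bar R_{2,t}},\\
\bar R_{1,t}=\int_{-\infty}^tK_1(t-s)\sigma_s\,dW_s,\qquad \bar R_{2,t}=\int_{-\infty}^tK_2(t-s)\sigma_s^2\,ds,
\end{gathered}
\end{equation}
with $\beta_0>0$, $\beta_1<0$, $0<\beta_2<1$ and $\int_0^\infty K_2=1$. We study when \eqref{PDV} has a stationary solution, and what its tails are. Estimating the model on a long history presupposes such a regime, and so does comparing it with the unconditional distribution of returns. Stationary states of the factors are also invoked, on numerical grounds, in the calibration method of Gazzani and Guyon \cite[Section~3.3]{GG}.

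The existing theory prescribes the past before time zero and solves the equation forward. Well-posedness is due to Nutz and Riveros Valdevenito \cite{NR} for the four-factor model and to Andr\`es and Jourdain \cite{AJ} for general kernels. Guyon, Jeannin and Jourdain relate martingality to the sign of volatility \cite{GJJm}. In \cite{GJJ} they give conditions for $\sigma\ge0$ and show that the price is then bounded on finite intervals. We know of no result on stationarity, even with one exponential in each kernel. A contraction argument applies when
\begin{equation}\label{contraction}
|\beta_1|\,\|K_1\|_{L^2}+\beta_2<1,
\end{equation}
but the left-hand side is about $1.40$ for the calibrated parameters used in \cite[Section~3.3]{GJJ}.

For GARCH processes, stationarity is decided by a Lyapunov exponent \cite{Nelson,BP}, and power tails follow from Kesten's theorem \cite{Kesten,BDM}. The closest nonlinear results are those of Cline and Pu \cite{CP} and Cline \cite{Cline}, for finite-dimensional irreducible chains. For stochastic Volterra equations, unique ergodicity was obtained by Hamaguchi \cite{H1,H2}, see also Huber \cite{Huber}, through asymptotic coupling \cite{HMS}. These methods do not apply directly to \eqref{PDV}. The equation is nonlinear and infinite-dimensional, no Lyapunov function is known beyond \eqref{contraction}, and the diffusion coefficient $\sigma$, which the coupling must invert, can cross zero \cite[Theorem~3]{GJJ}.

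Let $\ell(p)$ be the growth rate in $L^p$ of the model with $\beta_0=0$, and let $\gamma:=\ell(0+)$; see Definition~\ref{def:ell}. Theorem~\ref{thm:main} below shows that there is never more than one stationary law, and that one with a finite moment exists if and only if $\gamma<0$. When $\gamma>0$, there is none at all. When $\gamma<0$, Theorem~\ref{thm:tails} below shows that returns, realized volatility and the VIX have tails equivalent to constant multiples of $r^{-p_*}(\log r)^m$, where $\ell(p_*)=0$. Heavy tails are thus present for all parameters with $\gamma<0$, although the noise is Gaussian. Neither theorem assumes that $\sigma\ge0$ or that the kernels are completely monotone.

For exponential kernels with nonresonant rates, Proposition~\ref{prop:exp} below identifies $\gamma$ with the growth rate of a single trajectory. Corollary~\ref{cor:two} computes it for the two-factor model and shows that both signs occur. Example~\ref{ex:market} proves that $\gamma<0$ for the calibrated parameters mentioned above.

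Three questions are left open. Our kernels include power laws cut off at a finite lag, as in the empirical study of \cite{GL}, but not untruncated power laws. When $\gamma=0$, we do not exclude a stationary law without any finite moment. Finally, we do not identify the integer $m$. Logarithmic factors do occur for reducible linear recursions \cite{DZ}.

\section{Setting and well-posedness}
\subsection{Kernels and state space}
\begin{assumption}\label{ass}
We have $\beta_0>0$, $\beta_1<0$ and $0<\beta_2<1$. The kernel $K_1$ is nonnegative, nonincreasing and right-continuous. For some $H\in(0,\frac12]$, the function $t^{1/2-H}K_1(t)$ stays between two positive constants near $t=0$. The kernel $K_2$ is nonnegative and has integral one. For some $c>0$,
\[
\int_0^\infty e^{4ct}\big(K_1(t)^2+K_2(t)\big)\,dt<\infty.
\]
\end{assumption}
This assumption is in force throughout. Dividing $\sigma$ by $\beta_0$, we take $\beta_0=1$.

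\begin{notation}
We set $k:=-\beta_1K_1\ge0$. By monotonicity, $k(t)\le Ce^{-2ct}$ for $t\ge1$. For $\lambda\in\R$ and an interval $I$, we write
\[
|g|_\lambda^2:=\int_0^\infty e^{2\lambda t}g(t)^2\,dt,\qquad |g|_I^2:=\int_Ig(t)^2\,dt,\qquad \|\xi\|_p:=(\E|\xi|^p)^{1/p}.
\]
Decreasing $c$, we assume that $\varrho:=\beta_2|\sqrt{K_2}|_c<1$. Constants denoted by $C$ may change from line to line.
\end{notation}

A state is a triple $x=(b,f,v)$. Here $b\ge0$ is the intercept, and the curves $f$ and $v^2$ are the contributions of the past to future values of $\beta_1\bar R_1$ and $\bar R_2$. The states with $v\ge0$ and $|x|^2:=b^2+|f|_c^2+|v|_c^2<\infty$ form a closed cone $E$ in a Hilbert space. We set $E_1:=E\cap\{b=1\}$. Started from $x$, volatility solves, for almost every $t\ge0$,
\begin{equation}\label{eq:sigma}
\sigma=b+f-k*dM+\beta_2\sqrt{v^2+K_2*\sigma^2},\qquad M_t:=\int_0^t\sigma_s\,dW_s .
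\end{equation}
The state at time $t$ is $X_t^x:=(b,f_t,v_t)$, where
\begin{equation}\label{eq:state}
f_t(u):=f(t+u)-\int_0^tk(t+u-s)\,dM_s,\qquad v_t(u)^2:=v(t+u)^2+\int_0^tK_2(t+u-s)\sigma_s^2\,ds.
\end{equation}
We write $Q_t:=\int_0^t\sigma_s^2\,ds$, $G^x:=b+f+\beta_2v$ and $P_tF(x):=\E F(X_t^x)$.

\subsection{Well-posedness}
\begin{prop}\label{prop:wp}
For $x\in E$, equation \eqref{eq:sigma} has a unique progressive solution $\sigma^x$ with locally square integrable paths. The process $X$ is Markov and Feller, and $X^{rx}=rX^x$ for $r\ge0$. For every $q\ge2$,
\begin{equation}\label{eq:lip}
\big\||\sigma^x-\sigma^y|_{[0,t]}\big\|_q+\|X_t^x-X_t^y\|_q\le Ce^{Ct}|x-y|,\qquad
\big\||\sigma^x|_{[0,t]}\big\|_q\le Ce^{Ct}|G^x|_{[0,t]}.
\end{equation}
\end{prop}
\begin{proof}
For $\lambda\le c$, the Burkholder--Davis--Gundy (BDG) inequality in Hilbert space and Minkowski's inequality give, with $B_2=1$,
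\begin{gather}
\big\||k*(\phi\,dW)|_\lambda\big\|_q\le B_q|k|_\lambda\big\||\phi|_\lambda\big\|_q,\label{eq:bdg}\\
\Big|\sqrt{v^2+K_2*\phi^2}-\sqrt{v'^2+K_2*\phi'^2}\Big|_\lambda\le|v-v'|_\lambda+|\sqrt{K_2}|_\lambda|\phi-\phi'|_\lambda.\label{eq:mink}
\end{gather}
Both $|k|_\lambda$ and $|\sqrt{K_2}|_\lambda$ vanish as $\lambda\to-\infty$. For very negative $\lambda$, the right-hand side of \eqref{eq:sigma} is therefore a contraction in $\sigma$, and it maps $0$ to $G^x$. This gives existence, the bounds on $\sigma$ and, after stopping, uniqueness. The Markov and scaling properties follow from uniqueness.

A shift by $t$ multiplies $|\cdot|_c$ by at most $e^{-ct}$. Hence, if $X$ and $X'$ are built by \eqref{eq:state} from any $(x,M,\sigma)$ and $(x',M',\sigma')$,
\begin{equation}\label{eq:diff}
|X_t-X'_t|\le|b-b'|+Ce^{-ct}\Big(|x-x'|+\big|k*(\1_{[0,t]}d(M-M'))\big|_c+\big|(\sigma-\sigma')\1_{[0,t]}\big|_c\Big).
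\end{equation}
This gives the bound on $X$ in \eqref{eq:lip}, and the Feller property.
\end{proof}

\begin{defn}
A stationary law is a probability measure $\pi$ on $E_1$ such that $\pi P_t=\pi$ for all $t$.
\end{defn}
\begin{rk}
A stationary law defines a stationary process $(X,\sigma,dW)$ on $\R$. It solves \eqref{PDV}, because $e^{-cn}|X_{-n}|\to0$ in probability. Conversely, consider a solution of \eqref{PDV} with $(\sigma,dW)$ stationary and $\E|\sigma|_{[0,1]}^p<\infty$ for some $p>0$. By the BDG inequality, \eqref{eq:state} with integrals from $-\infty$ defines a stationary law with $\int|x|^p\,d\pi<\infty$.
\end{rk}

\subsection{Growth rates}
Let $\sigma_*:=1/(1-\beta_2)$ and $v_*(u)^2:=\sigma_*^2\int_u^\infty K_2$. The state $x_*:=(1,0,v_*)$ describes a past with constant volatility and no trend. A closed set $A\subset E$ is called invariant if $X_t^x\in A$ almost surely for all $x\in A$ and $t\ge0$. Let $\cS$ be the smallest closed invariant set containing $x_*$. We define the closed invariant cones
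\[
\cK:=\overline{\R_+\cS},\qquad \cK_0:=\cK\cap\{b=0\},
\]
and denote their unit spheres by $\Sigma$ and $\Sigma_0$. Thus $\cK_0$ consists of the limiting directions of large reachable states, and on $\cK_0$ the dynamics are those of the model without intercept.

\begin{defn}\label{def:ell}
For $p>0$, the moment growth rate and the Lyapunov exponent are
\[
\ell(p):=\lim_{t\to\infty}\frac1t\log\sup_{x\in\cK_0,\,|x|\le1}\|X_t^x\|_p,\qquad \gamma:=\lim_{p\downarrow0}\ell(p)\in[-\infty,\infty).
\]
\end{defn}
These definitions follow the linear theory \cite{Arnold,Khas}. By submultiplicativity, the first limit exists and is an infimum over $t$. By H\"older's inequality, $\ell$ is nondecreasing and $p\ell(p)$ is convex. Since $e^{pV}\le1+pV+p^2V^2e^V$ for $V\ge0$ and $p\le1$, letting $p\downarrow0$ gives
\begin{equation}\label{eq:gammalog}
\forall t>0,\ \forall s\in\R,\qquad(\gamma-s)t\le\sup_{x\in\cK_0,\,|x|\le1}\E\log^+\big(e^{-st}|X_t^x|\big).
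\end{equation}

\section{Stationarity}
\subsection{A necessary and sufficient condition}
\begin{thm}\label{thm:main}
Under Assumption~\ref{ass}, there is at most one stationary law. The function $\ell$ is finite, continuous and positive for large $p$, and it has at most one zero.
\begin{enumerate}[(i)]
\item If $\gamma<0$, there is a stationary law $\pi$, and its support is $\cS$. Let $p_*\in(0,\infty)$ be the zero of $\ell$. Then $\int|x|^p\,d\pi$ is finite for $p<p_*$ and infinite for $p>p_*$. For every $p\in(0,p_*)$, there are $C,\kappa>0$ such that, for every $1$-Lipschitz function $F$ bounded by $1$,
\begin{equation}\label{eq:mixing}
\forall x\in\cS,\ \forall t\ge0,\qquad|P_tF(x)-\pi(F)|\le Ce^{-\kappa t}|x|^p.
\end{equation}
\item If $\gamma=0$, no stationary law has a finite moment of positive order.
\item If $\gamma>0$, there is no stationary law. From every $x\in E_1$, with positive probability, $|X_t^x|$ grows exponentially along an arithmetic progression of times.
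\end{enumerate}
\end{thm}

\begin{rk}
Under \eqref{contraction}, inequalities \eqref{eq:bdg} and \eqref{eq:mink} with a small $\lambda>0$ give $\||\sigma^x|_\lambda\|_2\le C|x|$ when $b=0$. Hence $\ell(2)<0$ by \eqref{eq:diff}, so that $p_*>2$. Theorem~\ref{thm:main} also covers regimes with infinite variance.
\end{rk}

\begin{rk}
The state is a function of past returns. If two solutions have nearly the same returns, their volatilities approach each other, because $\varrho<1$. We force this by cancelling the gap between the returns on a fine time grid (Lemma~\ref{lem:coupling}). The correction needs some variance in each grid interval, but no pointwise lower bound on $|\sigma|$. Lemma~\ref{lem:alive} provides that variance.
\end{rk}

\subsection{Reachable states and moments}
\begin{lemma}\label{lem:net}
Let $\cK'$ be $\cK$ or $\cK_0$, and let $p,t>0$. There is a finite set $\cN\subset\cK'$ containing $0$ such that $\|\dist(X_t^x,\cN)\|_p\le3e^{-ct}$ for all $x\in\cK'$ with $|x|\le1$.
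\end{lemma}
\begin{proof}
We may take $p\ge2$. Deleting $f(t+\cdot)$ and $v(t+\cdot)$ from \eqref{eq:state} gives a state $\widetilde X$ with $|X_t^x-\widetilde X|\le e^{-ct}$. The laws of $\widetilde X$, for $|x|\le1$, are tight. Indeed, the shifts $k(s+\cdot)$, $s\le t$, form a compact set for $|\cdot|_c$, so It\^o's isometry approximates the second component uniformly by finite-dimensional projections. The square of the third component is $Q_t$ times an element of the closed convex hull of the shifts $K_2(s+\cdot)$, which is compact in $L^1(e^{2cu}du)$.

Hence finitely many balls of radius $\frac54e^{-ct}$ contain $X_t^x$ with probability as close to one as we wish, uniformly in $x$. We take for $\cN$ the origin and one point of $\cK'$ in each ball that meets $\cK'$. On the exceptional event the distance is at most $|X_t^x|$, which is bounded in $L^{2p}$.
\end{proof}

\begin{lemma}\label{lem:moments}
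Let $p>0$ and $\lambda>\max\{\ell(p),-c\}$. Then
\[
\forall x\in\cK,\ \forall t\ge0,\qquad\|X_t^x\|_p\le C\big(e^{\lambda t}|x|+e^{\lambda^+t}b\big).
\]
\end{lemma}
\begin{proof}
Write $\mu_t:=\E|X_t^x|^p$. By induction and \eqref{eq:lip}, it suffices to find an integer $j$ such that, for all $x\in\cK$ and all integers $t\ge j$,
\[
\mu_t\le\max\Big\{jb^p,\ \max_{1\le i\le j}e^{\lambda pi}\mu_{t-i}\Big\}.
\]
Suppose that this fails at $(x_j,t_j)$ for every $j$. For $i\le j$, let $\nu_{j,i}$ be the image of $|X_{t_j-i}|^p\,\PP/\mu_{t_j}$ under $X_{t_j-i}/|X_{t_j-i}|$, where $X$ starts from $x_j$. Then
\[
\nu_{j,i}(\Sigma)\le e^{-\lambda pi},\qquad\int b^p\,d\nu_{j,i}\le\frac1j,\qquad\int\E|X_i^x|^p\,\nu_{j,i}(dx)=1.
\]
Let $\cN$ be the set of Lemma~\ref{lem:net} at an integer time $s$, and let $\cN'$ be the radial projection of $\cN\setminus\{0\}$ on $\Sigma$. For $j\ge i+s$, the Markov property gives
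\[
\int\big(1\wedge\dist(x,\cN')\big)^p\,\nu_{j,i}(dx)\le(6e^{-cs})^p\,\nu_{j,i+s}(\Sigma)\le6^pe^{-\lambda pi-(c+\lambda)ps}.
\]
Since $s$ is arbitrary, $(\nu_{j,i})_j$ is tight. Its limit points are carried by $\Sigma_0$. Hence $\sup_{x\in\Sigma_0}\E|X_i^x|^p\ge e^{\lambda pi}$ for every $i$, which contradicts $\lambda>\ell(p)$.
\end{proof}

\begin{lemma}\label{lem:reach}
\textup{(i)} For every $R>0$ there is $C$ such that, for every $T>0$,
\[
\inf\big\{\PP(|X_T^x-x_*|\le Ce^{-cT}):x\in E_1,\ |x|\le R\big\}>0.
\]
\textup{(ii)} We have $\ell(p)>0$ for large $p$.
\end{lemma}
\begin{proof}
On an enlarged space, $M=B\circ Q$ for a Brownian motion $B$. Fix $\alpha\in(\frac12-H,\frac12)$, so that $\int u^\alpha|dk(u)|<\infty$. On a compact interval, a Brownian motion with smooth drift has an arbitrarily small $\alpha$-H\"older constant with positive probability.

For a continuous semimartingale $N$ that vanishes on $\R_-$, the stochastic Fubini theorem gives $(k*dN)(t)=\int(N_t-N_{t-u})|dk(u)|$. Let $I$ have length at most one. Suppose that $|N_t-N_s|\le\varepsilon|Q_t-Q_s|^\alpha$ and $Q\le A$ up to the right end of $I$. Jensen's inequality gives $|N-N_{\cdot-u}|_I\le\varepsilon(uA)^\alpha$, and hence
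\begin{equation}\label{eq:holder}
|k*dN|_I\le\varepsilon A^\alpha\int u^\alpha|dk(u)|.
\end{equation}

(i) Stop $M$ and $Q$ at $\tau:=T\wedge\inf\{t:Q_t=A\}$. On $I=[j,j+1]$, only lags $u>j-T$ contribute to \eqref{eq:holder}. Summing over $j$, we obtain $|k*(\1_{[0,\tau]}dM)|_c\le1$ whenever the H\"older constant of $B$ on $[0,A]$ is small enough. This event has a positive probability that does not depend on $x$. Since $\sigma_*=1+\beta_2\sqrt{v_*^2+K_2*\sigma_*^2}$, inequality \eqref{eq:mink} gives, on this event,
\[
(1-\varrho)\big|(\sigma-\sigma_*)\1_{[0,\tau]}\big|_c\le2|x-x_*|+1.
\]
For $A$ large in terms of $R$ and $T$, this forces $\tau=T$. We conclude by \eqref{eq:diff} with $(x',M',\sigma')=(x_*,0,\sigma_*)$, for which $X'_T=x_*$.

(ii) Start from $x_*$. Fix $\tau\le1$ with $k(2\tau)>0$, and set
\[
\widetilde B_s:=B_s+\theta(\sqrt{1+s}-1),\qquad y_j:=\sqrt{1+Q_{j\tau}},\qquad y_{-1}:=1.
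\]
Consider the event that, for every $i<n$, the H\"older constant of $\widetilde B$ on $[4^i-1,4^{i+1}-1]$ is at most $\varepsilon2^{i(1-2\alpha)}$. By scaling and independence, its probability is $\varpi^n$ for some $\varpi>0$. On this event, the H\"older constant on $[0,s]$ is at most $C\varepsilon(1+s)^{1/2-\alpha}$ for $s\le4^n-1$. Moreover,
\[
\sigma\ge1+\theta\,k*d\sqrt{1+Q}-k*d(\widetilde B\circ Q).
\]
We choose $\varepsilon$ small and use \eqref{eq:holder} on $[j\tau,(j+1)\tau]$. As long as $y_{j+1}\le2^n$, this gives
\[
\sqrt{y_{j+1}^2-y_j^2}+\frac{\sqrt\tau}4y_{j+1}\ge\sqrt\tau\big(1+\theta k(2\tau)(y_j-y_{j-1})\big).
\]
For $j=0$ we obtain $y_1\ge\varsigma:=\sqrt{1+\tau/4}$. For $\theta$ large, induction gives $y_{j+1}\ge\varsigma y_j$. Hence $\E(1+Q_{Cn})^{p/2}\ge(2^p\varpi)^n$. If $p\ge2$ and $\ell(p)\le0$, the left-hand side grows subexponentially, by Lemma~\ref{lem:moments} and \eqref{eq:lip}. This is impossible for large $p$.
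\end{proof}

By (i), every nonempty closed invariant subset of $E_1$ contains $\cS$. In particular, so does the support of any stationary law. By (ii), \eqref{eq:lip} and convexity of $p\ell(p)$, the function $\ell$ is finite and continuous.

\subsection{Coupling through the returns}
We first show that volatility cannot switch off once it has been active. The proof is a finite-difference form of the principle of Bouleau and Hirsch \cite{BH} that a Wiener functional with nonzero derivative has no atom.

\begin{lemma}\label{lem:alive}
For all $T,h,\varepsilon>0$ there is $\eta>0$ such that
\[
\forall x\in E,\ \forall r>0,\ \forall t\le T,\qquad\PP\big(|\sigma^x|_{[0,t]}\ge r,\ |\sigma^x|_{[t,t+h]}\le\eta r\big)\le\varepsilon.
\]
\end{lemma}
\begin{proof}
\textit{Step 1: Two adjacent intervals.} Let $I:=[0,\tau]$, $I':=[\tau,2\tau]$ and $J:=I\cup I'$. We claim that, for small $\tau$, there is $\eta_\tau\in(0,1)$ with
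\begin{equation}\label{eq:adjacent}
\sup_{x\in E}\PP\big(|\sigma|_I\ge2,\ |\sigma|_{I'}\le\eta_\tau\big)\le C\tau^2.
\end{equation}
Set $\rho:=|k|_J$. By Assumption~\ref{ass}, $\rho\le C\tau^H$ and $\sqrt\tau\,k(2\tau)\ge2\kappa\rho$ for some fixed $\kappa\in(0,1)$. Let $\chi_t:=\1_{\{t\le\tau,\,Q_t<1\}}$. For $\theta\in(0,1]$, let $\sigma^\theta$ solve \eqref{eq:sigma} with $dW$ replaced by $dW+\theta\sigma\chi\,dt$. By Girsanov's theorem and Pinsker's inequality, the laws of $\sigma^\theta$ and $\sigma$ differ by at most $\theta$ in total variation.

The difference $D:=\sigma^\theta-\sigma$ satisfies
\[
D=-\theta\,k*(\sigma^2\chi)-k*(D\,dW)+e,\qquad|e|_J\le\big(\rho+|\sqrt{K_2}|_J\big)|D|_J,
\]
where $e$ collects $-\theta k*(D\sigma\chi)$ and the difference of the square roots. The first term has norm at most $\theta\rho$ on $J$. With $q:=4/H$ and $\tau$ small, the BDG inequality gives $\||D|_J\|_q\le2\theta\rho$. Therefore the event
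\[
\Omega_\theta:=\big\{|k*(D\,dW)|_J\le\theta\rho^{3/2}\big\}
\]
has probability at least $1-C\tau^2$. On $\Omega_\theta$ we have $|D|_J\le2\theta\rho$ and $|D+\theta k*(\sigma^2\chi)|_J\le\kappa\theta\rho$. If also $|\sigma^\theta|_I\ge2$, then $|\sigma|_I\ge1$, so $\sigma^2\chi$ has integral one. In that case $k*(\sigma^2\chi)\ge k(2\tau)$ on $I'$, and $|D|_{I'}\ge\kappa\theta\rho$.

Take $\theta_j:=\tau^2(\kappa/4)^j$ for $1\le j\le n:=\lceil\tau^{-2}\rceil$, and $\eta_\tau:=\kappa\theta_n\rho/5$. The events
\[
\Omega_{\theta_j}\cap\big\{|\sigma^{\theta_j}|_I\ge2,\ |\sigma^{\theta_j}|_{I'}\le\eta_\tau\big\}
\]
are disjoint. Indeed, on the intersection of those with indices $i<j$, we would have $|\sigma^{\theta_i}-\sigma^{\theta_j}|_{I'}\ge\kappa\theta_i\rho-2\theta_j\rho>2\eta_\tau$. One of them has probability at most $\tau^2$, and \eqref{eq:adjacent} follows.

\smallskip\noindent\textit{Step 2: Chaining.} Let $\tau\le h/2$ and $I_j:=[j\tau,(j+1)\tau]$. Set $r_j:=r(1+T/\tau)^{-1/2}(\eta_\tau/2)^j$. By \eqref{eq:adjacent}, scaling and the Markov property, the implications
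\[
|\sigma|_{I_j}\ge r_j\ \Longrightarrow\ |\sigma|_{I_{j+1}}>r_{j+1},\qquad j\le T/\tau,
\]
all hold outside an event of probability $C(1+T/\tau)\tau^2$. If $|\sigma|_{[0,t]}\ge r$, the premise holds for some $j<t/\tau$. It then propagates to $j=\lceil t/\tau\rceil$, for which $I_j\subset[t,t+h]$. It remains to take $\tau$ small.
\end{proof}

\begin{lemma}\label{lem:coupling}
Let $q\ge2$. There is $L=L(q)$, and for every integer $T\ge1$ there are $\delta_T,C_T>0$, with the following property. Let $x,y\in E$ have intercepts $b,b'$, with $|x|=1$ and $\delta:=|x-y|\le\delta_T$. Then there are an integer $n\in[0,T]$ and a progressive process $u$ with
\[
|u|_{[0,T]}\le1,\qquad\big\||u|_{[0,T]}\big\|_q\le C_T\delta,
\]
such that the solution $Y$ started from $y$ and driven by $dW+u\,dt$ satisfies
\begin{equation}\label{eq:coupling}
\|X_n^x\|_q\le Le^{-cn},\qquad\|Y_T-X_T^x\|_q\le Le^{Ln}\big(e^{-cT}\delta+|b-b'|\big).
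\end{equation}
\end{lemma}
The integer $n$ is the time at which volatility becomes active. No control is possible before $n$, but the state decays during that time.

\begin{proof}
\textit{Step 1: Cancellation on a grid.} Let $1/h$ be an integer and $I_i:=[ih,(i+1)h]$. Let $D$ be progressive and $\xi_i:=\int_{I_i}D\,dW$. Let $\omega_i$ be any random probability measure on $I_{i+1}$. We claim that
\begin{equation}\label{eq:grid}
\Big\|\Big|k*\Big(D\,dW-\sum_i\xi_i\omega_i\Big)\Big|_c\Big\|_q\le\varepsilon(h)\big\||D|_c\big\|_q,\qquad\varepsilon(h)\xrightarrow[h\to0]{}0.
\end{equation}
If $\omega_i$ is the Dirac mass $\omega_i^0$ at $(i+1)h$, this follows from the BDG inequality and continuity of translations in $L^2$. In general, monotonicity of $k$ gives $|k*(\omega_i-\omega_i^0)|_{I_{i+1+j}}\le w_j$, where
\[
w_0=w_1:=2|k|_{[0,2h]},\qquad w_j:=\sqrt h\,\big(k((j-1)h)-k((j+1)h)\big)\quad(j\ge2).
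\]
We have $\sum_je^{cjh}w_j\le Ch^H$. Young's inequality for sequences gives
\[
\Big|\sum_i\xi_i\,k*(\omega_i-\omega_i^0)\Big|_c\le Ch^H\Big(\sum_ie^{2cih}\xi_i^2\Big)^{1/2}.
\]
The BDG inequality in $\ell^2$ now yields \eqref{eq:grid}. We fix $h$ with $\varepsilon(h)\le(1-\varrho)/4$.

\smallskip\noindent\textit{Step 2: The activation time.} Write $\sigma:=\sigma^x$. Let $n$ be the largest integer in $[0,T]$ such that $|G^x|_{[0,n]}\le\varepsilon_T$, where $\varepsilon_T>0$ is small and depends only on $T$ and $q$. If $n\ge1$, the norm of $G^x$ on $[n-1,n]$ shows that $b\le\varepsilon_T+Ce^{-cn}$. The first bound in \eqref{eq:coupling} then follows from \eqref{eq:lip} and from \eqref{eq:diff} with $x'=0$. If $n\ge T-1$, the second bound holds with $u=0$, by \eqref{eq:lip}.

Otherwise set $s:=n+1$. On $\{|\sigma|_{[0,s]}<r\}$, equation \eqref{eq:sigma} gives
\[
\varepsilon_T<|G^x|_{[0,s]}\le2r+\big|k*(\sigma\1_{\{Q<r^2\}}dW)\big|_0.
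\]
The last term has $L^2(\PP)$ norm at most $r|k|_0$. Hence $\PP(|\sigma|_{[0,s]}<r)\to0$ as $r\to0$, uniformly in $x$. By Lemma~\ref{lem:alive}, uniformly in $x$,
\begin{equation}\label{eq:active}
\PP\big(|\sigma|_{I_i}<\eta\text{ for some }I_i\subset[s,T]\big)\xrightarrow[\eta\to0]{}0.
\end{equation}

\smallskip\noindent\textit{Step 3: The control.} Let $\eta\le\sqrt{h/T}$, and let $D$ be the volatility of $Y$ minus $\sigma$. We define $u$ recursively. It vanishes on $[0,s+h]$, and for $I_i,I_{i+1}\subset[s,T]$,
\[
\forall t\in I_{i+1},\qquad u_t:=-\frac{\xi_i}{\eta^2}\,\1_{\{|\xi_i|\le\eta^2\}}\,\sigma_t\chi_t,\qquad\chi_t:=\1_{\{Q_t-Q_{(i+1)h}<\eta^2\}}.
\]
Then $|u|_{I_{i+1}}\le\min\{\eta,|\xi_i|/\eta\}$, so $|u|_{[0,T]}\le\eta\sqrt{T/h}\le1$. The returns of the two solutions differ by $D\,dW+u\sigma\,dt+uD\,dt$. We have
\[
|k*(uD)|_\lambda\le|k|_\lambda|u|_{[0,T]}|D\1_{[s,T]}|_\lambda\quad(\lambda\le c),\qquad
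|k*(u\sigma)|_\lambda\le|k|_\lambda\sum_ie^{\lambda(i+1)h}|\xi_i|\quad(\lambda\le0).
\]
Taking $\lambda$ very negative, as in Proposition~\ref{prop:wp}, we obtain
\begin{equation}\label{eq:apriori}
\big\||D|_{[0,T]}\big\|_{2q}+\sum_i\|\xi_i\|_{2q}\le C'_T\delta,
\end{equation}
where $C'_T$ does not depend on $\eta$. This gives the $L^q$ bound on $u$, once $\eta$ is fixed.

Let $\Gamma$ be the event that $|\sigma|_{I_i}\ge\eta$ and $|\xi_i|\le\eta^2$ for all $I_i\subset[s,T]$. Let $\omega_i$ be the measure $\eta^{-2}\sigma^2\chi\,dt$ on $I_{i+1}$ if it has mass one, and $\omega_i^0$ otherwise. For the last interval $I_l=[T-h,T]$, let $\omega_l:=\omega_l^0$. On $[s,T]$, the difference of the returns is
\[
\Big(D\,dW-\sum_i\xi_i\omega_i\Big)+uD\,dt+e+\xi_l\omega_l.
\]
Here $e$ is a signed measure that vanishes on $\Gamma$ and has total variation at most $2\sum_i|\xi_i|$. By \eqref{eq:apriori}, $\||k*e|_c\|_q\le Ce^{cT}C'_T\delta\,\PP(\Gamma^c)^{1/(2q)}$. Using \eqref{eq:active} and \eqref{eq:apriori}, we choose $\eta$ and then $\delta_T$ so small that this is at most $\delta$, and that $|k|_c\eta\sqrt{T/h}\le(1-\varrho)/4$.

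The atom $\xi_l\omega_l$ at time $T$ does not affect $D$ on $[s,T]$. We restart both equations at time $s$ and set $\mathcal D:=\||D\1_{[s,T]}|_c\|_q$. Then \eqref{eq:mink} and \eqref{eq:grid} give
\[
\mathcal D\le Ce^{cT}|b-b'|+2e^{cs}\|Y_s-X_s^x\|_q+\delta+\frac{1+\varrho}2\,\mathcal D.
\]
Moreover, $e^{cT}\|\xi_l\|_q\le C\mathcal D$, and $\|Y_s-X_s^x\|_q\le Ce^{Cs}\delta$ by \eqref{eq:lip}. These constants do not depend on $T$. Inequality \eqref{eq:diff} between times $s$ and $T$ gives the second bound in \eqref{eq:coupling}.
\end{proof}

\subsection{Transfer operators and proof of Theorem~\ref{thm:main}}
\begin{notation}
For $\bar p\ge1$, set $\vartheta(\bar p):=\min\{1/(4\bar p),\,c/(4L(4\bar p))\}$. A pair $(p,a)$ is admissible if $p\le\bar p$ and $0<a\le\vartheta(\bar p)p$ for some $\bar p\ge1$. Let $A\subset A'$ be closed invariant sets with $A\subset\cK$. For a Borel function $F$ on $A'$, we denote by $\|F\|$ and $[F]$ the best constants in
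\[
\forall x\in A,\ \forall y\in A',\qquad|F(y)|\le\|F\|\,|y|^p,\qquad|F(x)-F(y)|\le[F]\,|x-y|^a(|x|+|y|)^{p-a}.
\]
\end{notation}
Suppose that $A$ is $\cK$ or $\cK_0$, and let $\Pi$ be a nearest point map onto the set $\cN$ of Lemma~\ref{lem:net}. Since $|\Pi y|\le2|y|$, H\"older's inequality gives, for $x\in A$ with $|x|\le1$,
\begin{equation}\label{eq:netF}
\E|F(X_t^x)-F(\Pi X_t^x)|\le C[F]\,e^{-cat}\|X_t^x\|_p^{p-a}.
\end{equation}

\begin{lemma}\label{lem:LY}
Let $(p,a)$ be admissible and $\lambda>\ell(p)^+$. The following bounds hold for integers $T$, with $C$ independent of $T$.
\begin{enumerate}[(a)]
\item We have $[P_TF]\le Ce^{\lambda(p-a)T}[F]+C_T\|F\|$.
\item If $b$ is constant on $A'$, then $[P_TF]\le Ce^{\lambda(p-a)T-caT}[F]+C_T\|F\|$.
\item Suppose that $\ell<0$ on $(0,p)$, that $A=A'=\cK$, and that $F$ is homogeneous of complex degree $z$, with $\Re z=p$. Then $[P_TF]\le\frac12[F]+C_{T,z}\|F\|$ for large $T$.
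\end{enumerate}
\end{lemma}
\begin{proof}
By scaling, we may take $|x|=1$. Pairs with $\delta:=|x-y|$ larger than any fixed threshold are covered by the term in $\|F\|$. For the others we use Lemma~\ref{lem:coupling} with $q=4\bar p$. Let $\mathcal E$ be the stochastic exponential of $-\int u\,dW$. Then $P_TF(y)=\E[\mathcal E_TF(Y_T)]$ and $\|\mathcal E_T-1\|_2\le C_T\delta$. Hence $|P_TF(y)-\E F(Y_T)|\le C_T\|F\|\delta$.

Let $r:=(p-a)/(1-a/q)<p$. H\"older's inequality gives
\[
\E|F(Y_T)-F(X_T^x)|\le C[F]\Big(\|Y_T-X_T^x\|_q^a\,\|X_T^x\|_r^{p-a}+C_T\delta^p\Big).
\]
Let $\lambda'>\max\{\ell(r),-c/2\}$. We have $b\le\|X_n^x\|_q\le Le^{-cn}$. Lemma~\ref{lem:moments}, applied from time $n$, therefore gives
\[
\|X_T^x\|_r\le Ce^{-cn/2}\big(e^{\lambda'T}+e^{\lambda'^+T}\sqrt b\big).
\]
Since $aL\le c(p-a)/2$, the factors depending on $n$ have product at most one. The term $\delta^p$ is absorbed for small $\delta$. Thus
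\begin{equation}\label{eq:key}
|P_TF(x)-P_TF(y)|\le C[F]\big(e^{-cT}\delta+|b-b'|\big)^a\big(e^{\lambda'T}+e^{\lambda'^+T}\sqrt b\big)^{p-a}+C_T\|F\|\delta^a.
\end{equation}
Taking $\lambda'=\lambda$ proves (a) and (b).

For (c) we take $\lambda'<0$. If $b\le e^{-cT/2}$, the second bracket in \eqref{eq:key} tends to zero as $T\to\infty$. If $b>e^{-cT/2}$, we replace $y$ by $\tilde y:=by/b'$. By homogeneity, this changes $P_TF(y)$ by at most $C_{T,z}\|F\|\delta$. The states $x$ and $\tilde y$ have the same intercept, and $|x-\tilde y|\le5e^{cT/2}\delta$ for small $\delta$. The first term in \eqref{eq:key} is then at most $C[F]e^{-caT/2}\delta^a$.
\end{proof}

Let $\cB$ and $\cB_0$ be the spaces of complex $a$-H\"older functions on $\Sigma$ and $\Sigma_0$. For $\Re z>a$, we define
\[
P(z)\phi(x):=\E\Big[|X_1^x|^z\,\phi\big(X_1^x/|X_1^x|\big)\Big].
\]
This is the action of $P_1$ on the extension $F$ of $\phi$ that is homogeneous of degree $z$. With $p=\Re z$, the norm $\|F\|+[F]$ is equivalent to the H\"older norm of $\phi$. By \eqref{eq:lip}, $P(z)$ is bounded on both spaces, locally uniformly in $z$. It is pointwise analytic in $z$, hence analytic in operator norm. Such operators are central to the linear theory \cite{GLP}. The next proof adapts the quasi-compactness argument of Hennion \cite{Hennion} to our noncompact spheres.

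\begin{lemma}\label{lem:spec}
Let $(p,a)$ be admissible and $\Re z=p$.
\begin{enumerate}[(i)]
\item If $\ell(p)>0$, then $P(p)$ has an eigenvalue of modulus larger than one on $\cB$.
\item If $\ell(p)\le0$, the essential spectral radius of $P(z)$ on $\cB_0$ is less than one. For large $|\Im z|$, so is its spectral radius.
\item If $\ell<0$ on $(0,p)$, the essential spectral radius of $P(z)$ on $\cB$ is less than one.
\end{enumerate}
Moreover, $\ell$ has at most one zero.
\end{lemma}
\begin{proof}
Set $R:=e^{p\ell(p)^+}$. In the three cases, parts (a), (b) and (c) of Lemma~\ref{lem:LY} respectively provide $T$ and $\theta<R$ with $[P_TF]\le\theta^T[F]+C\|F\|$. Let $\lambda>\ell(p)^+$ and $t\in T\mathbb N$. Lemma~\ref{lem:moments} and iteration give
\begin{equation}\label{eq:iterate}
\|P_tF\|\le Ce^{p\lambda t}\|F\|,\qquad[P_tF]\le\theta^t[F]+Ce^{p\lambda t}\|F\|.
\end{equation}
In particular, the spectral radius is at most $R$. If $F$ vanishes on $\cN$, then $\|P_tF\|\le Ce^{(p\lambda-ca)t}[F]$ by \eqref{eq:netF}. On a closed subspace of finite codimension, $P_{2t}$ therefore has norm at most $Ce^{p\lambda t}(\theta^t+e^{(p\lambda-ca)t})$. Such a norm bounds the essential spectral radius: beyond it, $\zeta-P_{2t}$ is semi-Fredholm, and its index is constant, hence zero \cite[Section~IV.5]{Kato}. Letting $t\to\infty$ and $\lambda\downarrow\ell(p)^+$ shows that the essential spectral radius of $P(z)$ is less than $R$.

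This proves (iii) and the first part of (ii). It also proves (i), because the spectral radius is then at least $R$ by Definition~\ref{def:ell}. If $F$ has degree $p+i\omega$, then $F(e^{\pi/\omega}x)=-e^{p\pi/\omega}F(x)$, so $\|F\|\le C|\omega|^{-a}[F]$ for $|\omega|\ge1$. The constants in Lemma~\ref{lem:LY}(b) do not depend on $\omega$. Hence $P_T$ contracts $[\,\cdot\,]$ for large $|\omega|$, which completes (ii).

Suppose finally that $\ell=0$ on $[p_1,p_2]$, with $p_1<p_2$, and take $a$ admissible for the whole interval. By (ii) and the analytic Fredholm theorem, $I-P(z)$ is invertible on $\cB_0$ outside a discrete subset of the strip $p_1<\Re z<p_2$. At a real point $p$ of invertibility, the function
\[
g:=(I-P(p))^{-1}1=\lim_{\zeta\downarrow1}\sum_{n\ge0}\zeta^{-n-1}P(p)^n1
\]
is bounded and at least one. Since $P(p)g=g-1\le(1-1/\sup g)g$, we obtain $\ell(p)<0$, a contradiction.
\end{proof}

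\begin{proof}[Proof of Theorem~\ref{thm:main}]
The properties of $\ell$ have been proved above. We write $\vartheta:=\vartheta(1)$.

\smallskip\noindent\textit{Step 1: Uniqueness when $\gamma\le0$.} We use equicontinuity at an accessible point, as in \cite{LS}. Choose $p\le1$, $a=\vartheta p$ and $\lambda$ with $\ell(p)^+<\lambda<c\vartheta$. Apply Lemma~\ref{lem:LY}(b) with $A=\cS$, $A'=E_1$ and $T$ large. For bounded Lipschitz $F$, we have $\|P_tF\|\le\sup|F|$, and hence $\sup_j[P_{jT}F]<\infty$. The functions $P_{jT}F$ are therefore equicontinuous at $x_*$.

Let $\pi$ be an ergodic law of $P_T$ on $E_1$. The Ces\`aro means of $P_{jT}F$ converge to $\pi(F)$ at $\pi$-almost every point. By Lemma~\ref{lem:reach}(i), such points accumulate at $x_*$. Hence the means converge to $\pi(F)$ at $x_*$. It follows that $P_T$ has at most one invariant law, and that this law is carried by $\cS$. A stationary law thus has support $\cS$.

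\smallskip\noindent\textit{Step 2: Existence and convergence when $\gamma<0$.} Let $p<p_*$. Lemma~\ref{lem:moments} with $\lambda<0$ gives
\begin{equation}\label{eq:drift}
\forall x\in\cS,\qquad\|X_t^x\|_p\le C(e^{\lambda t}|x|+1).
\end{equation}
By Lemma~\ref{lem:net} at time $s$, the state $X_{t+s}^{x_*}$ is within $Ce^{-cs}$ of the set $|X_t^{x_*}|\,\cN$ in $L^p$. Hence the laws of $X_t^{x_*}$, $t\in\mathbb N$, are tight. The Krylov--Bogoliubov theorem gives a $P_1$-invariant law $\pi$ with a finite moment of order $p$. It is stationary, since $\pi P_t$ is also $P_1$-invariant.

Let $\Re z=p$, and let $F$ be the homogeneous extension of an eigenfunction of $P(z)$ on $\cB$ whose eigenvalue has modulus one. By \eqref{eq:drift}, $|F|\le\limsup_nP_n|F|\le C$ on $\cS$. Let $U$ be a neighbourhood of $x_*$ in $\cS$. By \eqref{eq:drift} and Lemma~\ref{lem:reach}(i), there is $\varpi>0$ such that $\liminf_n\PP(X_n^x\in U)>\varpi$ for all $x\in\cS$. For $x,y\in\cS$ and large $n$,
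\[
|F(x)-F(y)|=|P_nF(x)-P_nF(y)|\le\varpi\osc_UF+(1-\varpi)\osc_\cS F.
\]
Thus $\osc_\cS F\le\osc_UF$. Shrinking $U$ shows that $F$ is constant on $\cS$, that is,
\begin{equation}\label{eq:kernel}
F\in\mathbb C\,b^z\quad\text{on }\cK.
\end{equation}

By Lemmas~\ref{lem:moments} and \ref{lem:LY}(c), the powers of $P(p)$ are bounded. By Lemma~\ref{lem:spec}(iii) and \eqref{eq:kernel}, they converge geometrically to a projection onto $\mathbb C\,b^p$. Integrating against $\pi$ identifies this projection as $F\mapsto\pi(F)b^p$. If $F$ is bounded and Lipschitz on $\cS$, then $b^pF(x/b)$ belongs to $\cB$, because $2a\le p$. This proves \eqref{eq:mixing} at integer times, and \eqref{eq:lip} extends it to all times.

\smallskip\noindent\textit{Step 3: Infinite moments when $\gamma\le0$.} Suppose that $\ell(p)>0$ and that a stationary law $\pi$ has a finite moment of order $p$. Lemma~\ref{lem:spec}(i) provides a continuous $F\ne0$ on $\cK$, homogeneous of degree $p$, with $\|F\|<\infty$ and $P_1|F|\ge R|F|$ for some $R>1$. Then $\pi(|F|)=0$. So $F$ vanishes on $\cS$, hence on $\cK$, which is absurd. This completes (i). It also proves (ii), because $\gamma=0$ implies $\ell>0$ on $(0,\infty)$.

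\smallskip\noindent\textit{Step 4: Growth when $\gamma>0$.} Choose $p\le1$, $a=\vartheta p$, $\lambda>\ell(p)$ and $\gamma'$ such that $\lambda(1-\vartheta)<\gamma'<\gamma$. Let $\widetilde P$ be the transition operator of the chain $Z_i:=e^{-\gamma'iT}X_{iT}$. For large $T$, Lemma~\ref{lem:LY}(a) with $A=\cK$ and $A'=E$ gives $[\widetilde PF]\le\frac12[F]+C\|F\|$. We define
\[
F_0(x):=1\wedge|x|^p,\qquad F_{j+1}:=\min\{F_0,\widetilde PF_j\}.
\]
By induction, $\sup_j[F_j]<\infty$ and $F_j(x)\ge\PP(\min_{i\le j}|Z_i^x|\ge1)$. The sequence decreases to a function $F$ with $[F]<\infty$ and $F\le\widetilde PF$.

Suppose that $F=0$ on $\cK$. With $t=iT$, inequality \eqref{eq:netF} gives
\[
\sup_\Sigma F_{j+i}\le\sup_\Sigma\widetilde P^iF_j\le\max_{y\in\cN}F_j(e^{-\gamma't}y)+Ce^{-cat}.
\]
Given $\varepsilon>0$, we can therefore fix $j$ with $F_j\le\varepsilon$ on $\Sigma$. Call the index $i$ bad if $|Z_{i+l}|\ge|Z_i|>0$ for all $l\le j$. Each index is bad with probability at most $\varepsilon$. We now argue as in Pliss's lemma, on the event $\{Z_n\ne0\}$. To go from $0$ to $n$, we jump from an index $i\le n-j$ that is not bad to one of the next $j$ indices where the norm is smaller. Otherwise we advance by one. For $x\in\Sigma$, this gives
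\[
\log^+|Z_n^x|\le\sum_{i<n}\1_{\{i\text{ bad or }i>n-j\}}\log^+\frac{|Z_{i+1}^x|}{|Z_i^x|}.
\]
By \eqref{eq:lip} and the Cauchy--Schwarz inequality, $\E\log^+|Z_n^x|\le C(\sqrt\varepsilon\,n+j)$. By \eqref{eq:gammalog}, $(\gamma-\gamma')T\le C\sqrt\varepsilon$, which is false for small $\varepsilon$.

Hence $F$ does not vanish identically on $\cK$. Since $[F]<\infty$, there are $r>0$ and an open set $U\subset E_1$ meeting $\cS$ such that $F(ry)>0$ for $y\in U$. For such $y$, the bounded submartingale $F(rZ_i^y)$ has a positive limit with positive probability, and then $\liminf_i|Z_i^y|>0$. The states of $E_1$ that cannot reach $U$ form a closed invariant set disjoint from $U$. This set does not contain $\cS$, so it is empty. This proves the growth statement, which excludes a stationary law.
\end{proof}

\section{Power tails}
\begin{thm}\label{thm:tails}
Suppose that Assumption~\ref{ass} holds, that $\gamma<0$, and that $X_0$ has law $\pi$. There is an integer $m\ge0$ with the following property. Let $\Delta>0$, and let $\xi$ be one of the variables
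\[
\int_0^\Delta\frac{dS_t}{S_t},\qquad-\int_0^\Delta\frac{dS_t}{S_t},\qquad\Big(\frac1\Delta\int_0^\Delta\sigma_t^2\,dt\Big)^{1/2},\qquad
\mathrm{VIX}:=\E\Big[\frac1\Delta\int_0^\Delta\sigma_t^2\,dt\,\Big|\,X_0\Big]^{1/2}.
\]
Then there is $C_\xi\in(0,\infty)$ such that
\[
\PP(\xi>r)\sim C_\xi\,r^{-p_*}(\log r)^m\qquad(r\to\infty).
\]
\end{thm}

\begin{rk}
The index $p_*$ depends neither on $\beta_0$ nor on $\Delta$. Since $\log(S_\Delta/S_0)=M_\Delta-Q_\Delta/2$, the left tail of the log-return is regularly varying with the smaller index $p_*/2$.
\end{rk}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
We write $p:=p_*$ and fix $a$ admissible for every exponent in $[p/2,p]$.

\smallskip\noindent\textit{Step 1: Continuation of the Mellin transform.} For $p/2\le\Re z<p$, we define $\cM_z\in\cB^*$ by
\[
\cM_z(\phi):=\int|x|^z\,\phi(x/|x|)\,\pi(dx).
\]
Stationarity gives $\cM_zP(z)=\cM_z$, and we have $\cM_z(b^z)=1$. Let $\epsilon_*$ be evaluation at $x_*/|x_*|$, and set
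\[
\mathcal A(z)\phi:=\phi-P(z)\phi+\epsilon_*(\phi)\,b^z.
\]
Then $\cM_z\mathcal A(z)=\epsilon_*$. If $\mathcal A(z)\phi=0$, this gives $\epsilon_*(\phi)=0$, so $\phi=P(z)\phi$, and $\phi=0$ by \eqref{eq:kernel}. By Lemma~\ref{lem:spec}(iii), $\mathcal A(z)$ is Fredholm of index zero on the closed strip $p/2\le\Re z\le p$, hence on a connected neighbourhood of it. By the analytic Fredholm theorem, $\cM_z=\epsilon_*\mathcal A(z)^{-1}$ extends meromorphically to this neighbourhood.

By Theorem~\ref{thm:main}, the abscissa of convergence of $\cM_z(1)$ is $p$. By Landau's theorem, the Laplace transform of a positive measure is singular at its abscissa of convergence. So $\cM_z(1)$ has a pole at $p$, whose order we call $m+1$. Since $|\cM_z(\phi)|\le\cM_{\Re z}(|\phi|)$, no pole on the line $\Re z=p$ has higher order. The limits
\[
\nu_\omega:=\lim_{s\downarrow0}s^{m+1}\cM_{p+i\omega-s},\qquad\omega\in\R,
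\]
therefore exist in the norm of $\cB^*$.

Finite positive measures on a complete separable metric space are complete for the bounded Lipschitz norm. Applied to the metric $|x-y|^a$, this shows that $\nu_0$ is a nonzero positive measure. It is carried by $\Sigma_0$, because $\cM_{p-s}(b^a)=\int|x|^{p-s-a}d\pi$ stays bounded. Moreover, $\nu_\omega=\psi_\omega\nu_0$ with $|\psi_\omega|\le1$. Passing to the limit in the stationarity relation gives
\begin{equation}\label{eq:nuinv}
\nu_\omega P(p+i\omega)=\nu_\omega,\qquad\int\E|X_\Delta^x|^p\,\nu_0(dx)=\nu_0(\Sigma_0).
\end{equation}

\smallskip\noindent\textit{Step 2: Absence of oscillations.} We show that $\nu_\omega=0$ for $\omega\ne0$. Consider the image of $|X_1^x|^p\,\nu_0(dx)\,d\PP$ under the triple $(X_1^x/|X_1^x|,\,x,\,\log|X_1^x|)$. Its first marginal is $\nu_0$, and its second is absolutely continuous with respect to $\nu_0$. We write it as $\nu_0(dx')\,\mathcal Q(x';dx,du)$, where $\mathcal Q$ is a probability kernel. For bounded $\psi$, the measure $\psi\nu_0$ is fixed by $P(p+i\omega)$ if and only if
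\begin{equation}\label{eq:reverse}
\psi(x')=\int e^{i\omega u}\psi(x)\,\mathcal Q(x';dx,du)\qquad\text{for }\nu_0\text{-almost every }x'.
\end{equation}

Let $(\Theta_n,U_n)$ be the chain whose next position and increment of $U$ have law $\mathcal Q(\Theta_n;\cdot)$, with $U_0=0$ and $\Theta_0$ of law proportional to $\nu_0$. The law of each $\Theta_n$ is absolutely continuous with respect to $\nu_0$. If $\nu_\omega\ne0$, then $e^{i\omega U_n}\psi_\omega(\Theta_n)$ is a bounded martingale whose limit $\Psi$ is not almost surely zero. The limit for the shifted chain is $e^{-i\omega U_1}\Psi$.

Hence, for every integer $j\ge1$, the function $\psi^{(j)}(x):=\E[\Psi^j\mid\Theta_0=x]$ satisfies \eqref{eq:reverse} with frequency $j\omega$. It is not $\nu_0$-negligible, since $e^{ij\omega U_n}\psi^{(j)}(\Theta_n)\to\Psi^j$. Thus $1$ belongs to the spectrum of $P(p+ij\omega)$ on $\cB_0$ for every $j$. This contradicts Lemma~\ref{lem:spec}(ii).

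\smallskip\noindent\textit{Step 3: A Tauberian argument.} We follow the proof of the Wiener--Ikehara theorem. Let $\phi\in\cB$ be nonnegative, and let $\mu$ be the image of $|x|^p\phi(x/|x|)\,\pi(dx)$ under $\log|x|$. Let $g(s)=\int\hat g(\omega)e^{i\omega s}d\omega$ be nonnegative, with $\hat g\in C_c^\infty$. Then
\[
\int g(s-t)e^{-\varepsilon s}\mu(ds)=\int\hat g(\omega)e^{-i\omega t}\cM_{p+i\omega-\varepsilon}(\phi)\,d\omega.
\]
There are finitely many poles $p+i\omega_0$ with $\omega_0$ in the support of $\hat g$. Their principal parts are the transforms of multiples of $s^je^{-i\omega_0s}\,ds$ on $\R_+$, with $j\le m$. By Step~2, $j=m$ occurs only for $\omega_0=0$. We subtract the principal parts, let $\varepsilon\downarrow0$, and apply the Riemann--Lebesgue lemma to the remainder. This gives
\[
t^{-m}\int g(s-t)\,\mu(ds)\xrightarrow[t\to\infty]{}\frac{\nu_0(\phi)}{m!}\int g(s)\,ds.
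\]
The same holds for $g(s)(1+\cos(\omega s+\varphi))$, for all $\omega$ and $\varphi$. By L\'evy's continuity theorem, $t^{-m}\mu(t+ds)$ converges vaguely to $\nu_0(\phi)\,ds/m!$. In particular, $\mu([t,t+1])=O(t^m)$, so we may integrate against $e^{-ps}$ on half-lines. It follows that the image of $r^p(\log r)^{-m}\pi$ under $x\mapsto(|x|/r,x/|x|)$ converges to
\[
\frac1{m!}\,s^{-p-1}ds\otimes\nu_0,
\]
weakly on $[\varepsilon,\infty)\times\Sigma$ for every $\varepsilon>0$.

\smallskip\noindent\textit{Step 4: The observables.} Let $\xi^x$ denote the variable $\xi$ when $X_0=x$. It is homogeneous of degree one in $x$, and it is Lipschitz in every $L^q$ by \eqref{eq:lip}. So $x\mapsto\PP(\xi^x>1)$ is continuous almost everywhere for the limit measure, and it is bounded by $C|x|^{p+2}$. By this bound and Karamata's theorem, the states with $|x|\le\varepsilon r$ contribute $O(\varepsilon^2)$ to the following limit:
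\[
\lim_{r\to\infty}\frac{r^p}{(\log r)^m}\int\PP(\xi^{x/r}>1)\,\pi(dx)=\frac1{m!\,p}\int\E\big[(\xi^x)_+^p\big]\,\nu_0(dx)=:C_\xi.
\]
Suppose that $C_\xi=0$. Then $\sigma^x=0$ on $[0,\Delta]$ for $\nu_0$-almost every $x$; for the two returns, we use that $M_\Delta$ is centred. Since $b=0$ on $\Sigma_0$, this gives $|X_\Delta^x|\le e^{-c\Delta}$, which contradicts \eqref{eq:nuinv}.
\end{proof}

\section{Stationarity with exponential kernels}
We now take $M$- and $N$-exponential kernels, as in \cite{GJJ}:
\[
K_1(t)=\sum_{i=1}^M\theta_{1,i}\lambda_{1,i}e^{-\lambda_{1,i}t},\qquad K_2(t)=\sum_{j=1}^N\theta_{2,j}\lambda_{2,j}e^{-\lambda_{2,j}t}.
\]
In each kernel, the rates are distinct and the weights are positive with sum one. Then $\bar R_1=\sum_i\theta_{1,i}R_{1,i}$ and $\bar R_2=\sum_j\theta_{2,j}R_{2,j}$, where
\[
dR_{1,i}=\lambda_{1,i}(\sigma\,dW-R_{1,i}\,dt),\qquad dR_{2,j}=\lambda_{2,j}(\sigma^2-R_{2,j})\,dt,\qquad R_{2,j}\ge0.
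\]

\begin{prop}\label{prop:exp}
Suppose that $2\lambda_{1,i}\ne\lambda_{2,j}$ for all $i,j$. Run the factors with $\beta_0=0$ from any nonzero initial value, and set $V:=\sum_iR_{1,i}^2+\sum_jR_{2,j}$. Then the factors rescaled to $V=1$ have a unique invariant law, and almost surely
\[
\gamma=\lim_{t\to\infty}\frac1{2t}\log V_t.
\]
\end{prop}
\begin{proof}
We follow Khasminskii's method \cite{Khas}. The states given by factors form a closed invariant cone containing $x_*$, and $V$ is comparable to $|x|^2$ on its part $\{b=0\}$. The rescaled factors form a Feller process $\Theta$ on a compact space. By It\^o's formula, $\log V$ is the time integral of a continuous function of $\Theta$, plus a stochastic integral with bounded integrand. If $\Theta$ has a unique invariant law, $(2t)^{-1}\log V_t$ therefore converges to a constant, almost surely and in $L^1$ uniformly over $V_0=1$. By Jensen's inequality and \eqref{eq:gammalog}, this constant is $\gamma$.

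The curve $G^x$ is analytic. If it vanished identically for a nonzero $x$, comparing the slowest exponentials in $f^2=\beta_2^2v^2$ would give $2\lambda_{1,i}=\lambda_{2,j}$ for some $i,j$. Hence $\sigma$ takes nonzero values immediately, and all $R_{2,j}$ are positive at positive times. The coefficients are smooth in this region. A smooth diffusion has at most one invariant law if H\"ormander's condition holds at a point accessible from every state \cite[Chapter~6]{BenH}. We check these two properties.

Let $\mathsf A:=\sum_i\lambda_{1,i}\partial_{R_{1,i}}$ and $\mathsf B:=\sum_j\lambda_{2,j}\partial_{R_{2,j}}$, and let $\mathsf L$ be the linear mean-reversion field. The noise field is $\sigma\mathsf A$. The Stratonovich drift is $\mathsf L+\sigma^2\mathsf B$, up to a multiple of $\mathsf A$. We have
\[
[\mathsf A,[\mathsf A,\mathsf L+\sigma^2\mathsf B]]=2\beta_1^2K_1(0)^2\,\mathsf B.
\]
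Where $\sigma\ne0$, the brackets thus generate $\mathsf A$, $\mathsf B$ and $\mathsf L$ over smooth functions. By Vandermonde's determinant, the iterated brackets of $\mathsf L$ with $\mathsf A$ and $\mathsf B$ span all directions. This property passes to $\Theta$.

For accessibility, we use the coordinates $(\sigma,z,(R_{2,j})_j)$ and the spike from the proof of \cite[Theorem~3]{GJJ}. Here $z_i:=\beta_1(K_1(0)R_{1,i}/\lambda_{1,i}-\bar R_1)$, for $i<M$, has finite variation, and its drift is linear in $(z,\sigma,\sqrt{\bar R_2})$. Any smooth path of $\sigma$ with constant sign is produced by a control. From a state with $\sigma\ne0$, take such paths on shrinking intervals, with $\int|\sigma|\to0$, $\int\sigma^2\to A$ and final value tending to zero. By the support theorem, the point $(0,z,(R_{2,j}+\lambda_{2,j}A)_j)$ is accessible. Letting $A\to\infty$, the direction of $(0,0,(\lambda_{2,j})_j)$ is accessible from every state. From there, $\Theta$ reaches a point with $\sigma\ne0$.
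\end{proof}

\begin{cor}\label{cor:two}
Let $K_i(t)=\lambda_ie^{-\lambda_it}$, with $\bar\lambda:=\lambda_1-\lambda_2/2\ne0$, and set $\nu:=|\beta_1|\lambda_1$. Let $\xi$ have density proportional to
\[
|u|^{-2-2\bar\lambda/\nu^2}\exp\Big(-\frac{2\bar\lambda\beta_2}{\nu^2u}-\frac{\lambda_2(u-\beta_2)^2}{2\nu^2}\Big)\1_{\{\bar\lambda u>0\}}.
\]
Then $\gamma=\frac{\lambda_2}2(\E\xi^2-1)$. If $\beta_1^2\lambda_1/2+\beta_2^2\le1$, then $\gamma<0$. If $\beta_1^2\lambda_1/2+\beta_2^2>1$, then $\gamma>0$ for all small $\lambda_2$.
\end{cor}
\begin{proof}
For $\beta_0=0$, set $\xi:=\sigma/\sqrt{\bar R_2}$ and $g:=\lambda_2(\xi^2-1)/2$. Then
\[
d\log\sqrt{\bar R_2}=g\,dt,\qquad d\xi=(\beta_2-\xi)(\lambda_1+g)\,dt-\nu\xi\,dW.
\]
The stated density is the invariant density of this diffusion. Proposition~\ref{prop:exp} gives $\gamma=\E g$. With $y:=\xi-\beta_2$, the drift of $y^2/2+2\beta_2y$ has mean zero, that is,
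\[
(\lambda_1+\gamma)(\E\xi^2-\beta_2^2)+\Cov(g,\xi^2)=\frac{\nu^2}2\E\xi^2.
\]
The covariance is positive. If $\gamma\ge0$, then $\E\xi^2\ge1$, and we obtain $1-\beta_2^2<\beta_1^2\lambda_1/2$.

As $\lambda_2\to0$, the law of $\xi$ converges to an inverse gamma law with second moment $\beta_2^2/(1-\beta_1^2\lambda_1/2)_+\in(0,\infty]$. Fatou's lemma gives the last assertion.
\end{proof}

\begin{example}\label{ex:market}
We take the four-factor parameters of \cite[Section~3.3]{GJJ}, which come from the calibration in \cite{GL}:
\begin{gather*}
(\beta_1,\beta_2)=(-0.138,0.69),\qquad(\lambda_{1,1},\lambda_{1,2},\theta_{1,1})=(62.11,32.25,0.77),\\
(\lambda_{2,1},\lambda_{2,2},\theta_{2,1})=(9.57,3.51,0.01).
\end{gather*}
We show that $\gamma<0$, so that the model has a unique stationary law, with power tails.

We work with $\beta_0=0$, under the invariant law of Proposition~\ref{prop:exp}. By uniqueness, this law is carried by $\cK_0$. On $\cK$ we have $\sigma\ge0$, by \cite[Proposition~3]{GJJ} applied at $x_*$. We also have $R_{2,1}/\lambda_{2,1}\le R_{2,2}/\lambda_{2,2}$, since this holds at $x_*$ and is preserved by the dynamics. Set
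\begin{gather*}
\lambda:=-\frac{K_1'(0)}{K_1(0)}\ge58.1,\qquad\lambda':=\lambda_{1,1}+\lambda_{1,2}-\lambda\ge36.25,\qquad\varkappa:=(\lambda_{1,1}-\lambda)(\lambda-\lambda_{1,2})\le103.7,\\
\xi:=\frac\sigma{\sqrt{\bar R_2}},\qquad y:=\xi-\beta_2,\qquad\zeta:=\frac{\beta_1\sum_i\theta_{1,i}(\lambda-\lambda_{1,i})R_{1,i}}{\sqrt{\bar R_2}},
\end{gather*}
and $\nu:=|\beta_1|K_1(0)$, so that $\nu^2/2\le29.06$. Then $d\log\sqrt{\bar R_2}=g\,dt$, where $2g=3.5706\,\xi^2-\Lambda$ for a process $\Lambda$ with values in $[3.51,3.673]$. Moreover,
\[
dy=\big(\zeta-(\lambda+g)y\big)dt-\nu\xi\,dW,\qquad d\zeta=\big(\varkappa y-(\lambda'+g)\zeta\big)dt.
\]
The cubic damping of $y$ and the linear damping of $\zeta$ make all moments finite. We have $\gamma=\E g$, and $g\ge-1.84$ gives $\|\zeta\|_2\le3.02\|y\|_2$.

Suppose that $\gamma\ge0$. Then $\E\xi^2\ge0.983$, so $D:=\E\xi^2-\beta_2^2\ge0.506$. Let $s$ be the standard deviation of $\xi^2$. That of $g$ is at most $1.79s+0.05$, and $\Cov(g,\xi^2)\ge1.785s^2-0.041s$. Set $w:=(1.79s+0.05)\|y\|_2$. The drifts of $y$, $\zeta$ and $y^2/2+2\beta_2y$ have mean zero:
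\begin{gather*}
(\lambda+\gamma)\E y=\E\zeta-\Cov(g,y),\qquad(\lambda'+\gamma)\E\zeta=\varkappa\,\E y-\Cov(g,\zeta),\\
(\lambda+\gamma)D+\Cov(g,\xi^2)=\frac{\nu^2}2(D+\beta_2^2)+\E[y\zeta]+2\beta_2\E\zeta.
\end{gather*}
The first two identities give $|\E y|\le0.02w$ and $|\E\zeta|\le0.14w$. Hence $\|y\|_2^2=D-2\beta_2\E y\le D+0.028w$. Together with $w\le(1.79s+0.05)^2/3.6+0.9\|y\|_2^2$, this yields $w\le s^2+D$. The third identity gives
\[
26.02D+1.785s^2-0.041s\le13.84+0.28w,\qquad\text{hence}\qquad25.74D+1.48s^2\le13.87.
\]
Thus $s^2\le0.58$, $D\le0.54$ and $\E\xi\le0.713$. Since $\xi\ge0$, H\"older's inequality gives $\E\xi^4\ge(\E\xi^2)^3/(\E\xi)^2$, so that $s^2\ge0.9$. This contradiction proves that $\gamma<0$.
\end{example}

\end{document}
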